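\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}

\title[Stationary harmonic maps into Lorentzian manifolds]{Interior regularity for stationary harmonic maps from surfaces into Lorentzian manifolds}
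\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that maps from a surface into a compact region of a globally hyperbolic (or merely non-imprisoning) spacetime are smooth whenever they are critical for outer and inner variations of the Dirichlet energy, and that sequences of such maps satisfy the energy identity. No symmetry of the target is assumed. Both the inner variation and the dimension are essential: we construct a globally hyperbolic target which admits nowhere continuous weakly harmonic maps from the disc and nowhere continuous stationary harmonic maps from the $3$-ball.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(N,g)$ be a \emph{spacetime}, that is a smooth time-oriented Lorentzian manifold, of signature $(-,+,\dots,+)$. We fix a proper smooth embedding $N\subset\R^d$, unrelated to $g$, and use it to measure lengths. For $\Omega\subset\R^m$ open and bounded and $K\subset N$ compact, $W^{1,2}(\Omega,K)$ is the set of maps in $W^{1,2}(\Omega,\R^d)$ with values in $K$ almost everywhere. Such a map is \emph{weakly harmonic} if it satisfies the \emph{outer variation formula} of the energy $\int\sum_i g(\partial_iu,\partial_iu)$,
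\begin{equation}\label{eq:outer}
\int\sum_{i=1}^m g\big(\partial_iu,\,(\partial_{x_i}\psi)(x,u)+\nabla_{\partial_iu}\psi(x,\cdot)\big)\,dx=0\,,
\end{equation}
for all smooth vector fields $\psi(x,y)\in T_yN$ which vanish for $x$ outside a compact subset of $\Omega$. It is \emph{stationary} if in addition it satisfies the \emph{inner variation formula}
\begin{equation}\label{eq:inner}
\Div S(u)=0\quad\text{in }\mathcal D'(\Omega)\,,\qquad S(u)_{ij}:=2g(\partial_iu,\partial_ju)-\delta_{ij}\sum_{l}g(\partial_lu,\partial_lu)\,.
\end{equation}
For $m=2$ this class contains the conformally parametrized spacelike surfaces with vanishing mean curvature vector.

For compact Riemannian targets the regularity theory is classical. When $m=2$, smoothness was proved by Gr\"uter \cite{Gr81} for conformal solutions, by Schoen \cite{Sch} and Gr\"uter \cite{Gr84} for stationary ones, and by H\'elein \cite{He91} for all weakly harmonic maps (see also \cite{Ri07}). When $m\geq3$, stationary maps are smooth outside a closed $\mathcal H^{m-2}$-null set by Evans \cite{Ev} and Bethuel \cite{Be}, while weakly harmonic maps can be nowhere continuous \cite{Ri95}.

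These regularity proofs use the positivity of $g$. The question for indefinite targets was taken up by H\'elein \cite{He04}, who showed that isolated singularities of \emph{continuous} harmonic maps are removable. For $W^{1,2}$ solutions, the results known to us all rely on Killing fields. Isobe \cite{Is} and Li and Liu \cite{LL} treated static targets, and Zhu \cite{Zhu} proved that weakly harmonic maps from surfaces are smooth when the target is a standard stationary spacetime, a pseudosphere or a pseudohyperbolic space. The purpose of this paper is to decide which of the three Riemannian theorems survive when there is no symmetry. We find that the theorem of Gr\"uter and Schoen does, under a weak causality condition, while those of H\'elein and of Evans and Bethuel fail completely.

\subsection{Main results}
A spacetime is \emph{non-imprisoning} if no compact set contains a future-directed, locally Lipschitz causal curve of infinite length. This holds for strongly causal spacetimes \cite[Proposition 6.4.7]{HE}, hence for all globally hyperbolic ones.

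\begin{theorem}[Regularity]\label{thm:reg}
Let $(N,g)$ be non-imprisoning, $K\subset N$ compact and $\Omega\subset\R^2$. Then every stationary map $u\in W^{1,2}(\Omega,K)$ is smooth. Moreover there are $\eps_0,\alpha,C>0$, depending only on $N$, $g$ and $K$, such that if $\Omega=B_1$ and $\int_{B_1}|Du|^2\leq\eps_0$, then
\begin{equation}\label{eq:holder}
|u(x)-u(x')|\leq C\Big(\int_{B_1}|Du|^2\Big)^{\frac12}|x-x'|^\alpha\,,\qquad\forall x,x'\in B_{1/2}\,.
\end{equation}
\end{theorem}

Our starting point is the work of Hirsch and Spolaor \cite{HS} on $Q$-valued maps, another setting in which the outer variation alone does not give continuity. Following \cite{Gr84,Sch}, they use the inner variation to append two harmonic components of controlled energy which make the map conformal. They then apply a monotonicity formula on balls of the target. We use their first step as it stands, since it does not see the signature of $g$. The second step is not available, because a Lorentzian metric has no balls and a conformal map can run along a light ray without sweeping any area. We show instead that this is the only degeneracy: the energy of a conformal map is bounded by its area plus the energy of a single bounded scalar function, its time coordinate. These two terms are then estimated separately.

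As a consequence, in our setting finite energy can replace the continuity assumed in \cite{He04}.

\begin{corollary}[Removable singularities]\label{cor:rem}
Let $N$ and $K$ be as in Theorem \ref{thm:reg} and $B_1\subset\R^2$. A smooth harmonic map $u\colon B_1\setminus\{0\}\to K$ with $\int|Du|^2<\infty$ extends smoothly to $B_1$.
\end{corollary}

Our second result shows that neither the inner variation nor the restriction $m=2$ can be dropped.

\begin{theorem}[Nowhere continuous solutions]\label{thm:wild}
There are a smooth function $a>0$ on $N=\R\times\mathbb S^1$, equal to $1$ outside a compact set, and a nonempty open set $O\Subset N$, such that the following holds for the globally hyperbolic metric $g=a\,(-dt^2+d\vartheta^2)$. Let $B$ be the unit ball of $\R^m$, $m\in\{2,3\}$. Every smooth map $u_0\colon\overline B\to O$ is a weak $W^{1,2}$ limit of maps $u\in W^{1,2}(B,\overline O)$ such that
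\begin{enumerate}
\item $u=u_0$ on $\partial B$;
\item $u$ is weakly harmonic, and it is stationary if $m=3$;
\item the essential range of $u$ on every ball contained in $B$ is $\overline O$.
\end{enumerate}
If $u_0$ is harmonic, for instance constant, the convergence can be taken to be strong.
\end{theorem}

In particular, weakly harmonic maps from the disc into this target satisfy no small energy regularity and are not weakly closed. Adding dummy variables gives nowhere continuous stationary maps in every dimension $m\geq3$, and products with flat tori give targets of every dimension.

The proof is an iteration in the style of convex integration. Its building blocks are logarithmic spikes, as in the discontinuous example of \cite{HS}. They are distributed as in Cioranescu and Murat \cite{CM} and, for $m=3$, stretched into tubes like the Mikado flows of \cite{DS}. What makes the iteration converge is a Lorentzian effect: a geodesic loop can leave a point in an almost null direction and come back with a much smaller velocity.

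Finally we describe the loss of compactness in dimension two. For standard stationary targets the next result is due to Han, Zhao and Zhu \cite{HZZ}; for Riemannian targets see \cite{Pa}.

\begin{theorem}[Concentration compactness]\label{thm:comp}
Let $N$, $K$ and $\Omega$ be as in Theorem \ref{thm:reg}, and let $u_k\in W^{1,2}(\Omega,K)$ be stationary with $\sup_k\int_\Omega|Du_k|^2<\infty$. Then there are a subsequence, a smooth harmonic map $u\colon\Omega\to K$, finitely many points $x_i\in\Omega$ (not necessarily distinct) and nonconstant harmonic maps $w_i\colon\mathbb S^2\to K$, obtained as blow-ups of $u_k$ at $x_i$, such that $u_k\to u$ locally smoothly away from the $x_i$ and
\[
|Du_k|^2\,dx\ \overset{*}{\rightharpoonup}\ |Du|^2\,dx+\sum_i\Big(\int_{\mathbb S^2}|Dw_i|^2\Big)\delta_{x_i}\,.
\]
\end{theorem}

\subsection{Differences with the Riemannian case}
Although Theorem \ref{thm:reg} is local in the domain, it depends on the global causal structure of the target. The following variant of Frehse's example \cite{Fr} shows this.

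\begin{remark}
On the torus $(\R/2\pi\Z)^2$ consider $g=2\,ds\,d\vartheta-2\sin s\,d\vartheta^2$, for which $\{s=0\}$ is a closed null curve. A map $u=(0,\vartheta)$ is weakly harmonic if $\Delta\vartheta+|D\vartheta|^2=0$, and it is then stationary because $u^*g=0$. The function $\vartheta=\log\log(1/|x|)\in W^{1,2}(B_{1/e})$ solves this equation and gives a discontinuous map. The lift of this map to the universal cover, which is stably causal like every spacetime homeomorphic to $\R^2$ (see \cite[Chapter 3]{BEE}), shows that the compactness of $K$ is needed as well.
\end{remark}

For Riemannian targets \cite{Pa} and for static ones \cite{HJLZ}, the images of the weak limit and of the bubbles form a connected set. In Theorem \ref{thm:comp} this can fail, already in the Schwarzschild spacetime.

\begin{remark}
In Kruskal coordinates $g=-4r^{-1}e^{-r}\,dp\,dq+r^2g_{\mathbb S^2}$, where $pq=(1-r)e^r$. A map $(0,q,\varphi)$ into the horizon $\{p=0\}$ is harmonic if and only if $\varphi$ is a harmonic map into $\mathbb S^2$ and $\Delta q=\frac12|D\varphi|^2q$. Let $\varphi\colon\R^2\to\mathbb S^2$ be the inverse stereographic projection and $q$ the radial solution with $q(0)=1$. In the variable $s=\log|x|$ the equation reads $q_{ss}=q/\cosh^2s$, so $q_s$ increases to a finite positive limit. Hence the harmonic maps
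\[
u_k(x)=\big(0,\ q(kx)/q(ke_1),\ \varphi(kx)\big)\,,\qquad x\in B_1\,,
\]
have bounded energy and values in a fixed compact set. Their weak limit is the constant $(0,1,\varphi(\infty))$ and their only bubble is $(0,0,\varphi)$. The two images are disjoint, and the neck between them converges to a null generator of the horizon.
\end{remark}

\section{Preliminaries and time functions}
In this section we record the Euler--Lagrange equation and the only consequence of causality that we need.

\subsection{Preliminaries and notation}
We write $B_r(x)$ for open balls and $\one_G$ for the indicator function of $G$. Taking $\psi(x,y)=\phi(x)\nabla f(y)$ in \eqref{eq:outer} gives, in the sense of distributions,
\begin{equation}\label{eq:EL}
\Delta(f\circ u)=\sum_i\nabla^2f(\partial_iu,\partial_iu)\,,\qquad\forall f\in C^\infty(N)\,.
\end{equation}
The right hand side is in $L^1$, so this equation can be tested with any bounded, compactly supported $W^{1,2}$ function. Applied to the coordinates of $\R^d$, it gives a system $\Delta u=A(u)(Du,Du)$ with $A$ smooth. In particular $|\Delta u|\leq C|Du|^2$. We use the following classical fact, which needs no structure on $A$ (see \cite[Chapter 8]{LU}, or the treatment of higher regularity in \cite{Jo}).
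\begin{itemize}
\item[(R)] A continuous $W^{1,2}$ solution of $\Delta u=A(u)(Du,Du)$ with values in $K$ is smooth. Its derivatives are bounded in the interior in terms of $A$, $K$, its energy and its modulus of continuity.
\end{itemize}
Smooth harmonic maps are stationary. For $m=2$ the equations and the quantity $\int|Du|^2$ are conformally invariant.

\subsection{Time functions}
The next lemma is known in causality theory (compare \cite{Mi}), and we include the short argument. It uses the theorem of Hawking and of Bernal and S\'anchez (\cite[Proposition 6.4.9]{HE}, \cite{BS}): if some Lorentzian metric with strictly wider cones than $g$ has no closed causal curve, then there is a smooth function with timelike gradient for $g$.

\begin{lemma}\label{lem:time}
If $N$ is non-imprisoning and $K$ is compact, there are $\tau\in C^\infty(N)$ and $C>0$ with
\begin{equation}\label{eq:time}
|v|^2\leq C\big(g(v,v)+d\tau(v)^2\big)\,,\qquad\forall y\in K\,,\ v\in T_yN\,.
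\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be a future-directed unit timelike field, $\theta=-g(T,\cdot)$, and let $h$ be the Riemannian metric $g+2\theta\otimes\theta$. The metric $g_k=g-\frac1k\theta\otimes\theta$ has future cones $\{|v|_h\leq(2+\frac1k)^{1/2}\theta(v)\}$, which are strictly wider than those of $g$.

Suppose that for every $k$ the $\frac1k$-neighborhood of $K$ contains a closed $g_k$-causal curve. Parametrize these curves periodically on $\R$ by $h$-arclength, towards the future. A subsequence converges locally uniformly, and the derivatives weakly$^*$, to a curve $\gamma\colon\R\to K$ with $|\gamma'|_h\leq1\leq\sqrt2\,\theta(\gamma')$ almost everywhere. This is a causal curve of infinite length, a contradiction.

Hence a neighborhood of $K$ carries a smooth function $\tau$ with timelike gradient. Since $g$ is positive definite on $\ker d\tau$, inequality \eqref{eq:time} holds after multiplying $\tau$ by a large constant. Finally we cut $\tau$ off away from $K$.
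\end{proof}

\section{Conformal maps and a hole-filling inequality}
Throughout this section $m=2$, $N$ and $K$ are as in Theorem \ref{thm:reg}, and constants depend only on $N$, $g$ and $K$.

\subsection{From stationary maps to conformal maps}
Let $\hat g$ be the product of $g$ and the Euclidean metric on $N\times\R^2$. The construction below, including its normalization, is that of \cite[Section 3]{HS}, which goes back to \cite{Gr84,Sch}.

\begin{proposition}[Conformal extension]\label{prop:conf}
Let $u\in W^{1,2}(B_1,K)$ be stationary and set $E^2=\int_{B_1}|Du|^2$. There is a harmonic function $v\colon B_1\to\R^2$, with $|Dv|\leq CE$ on $B_{3/4}$, such that $U=(u,v)$ satisfies
\begin{equation}\label{eq:conf}
\hat g(\partial_1U,\partial_1U)=\hat g(\partial_2U,\partial_2U)\,,\qquad\hat g(\partial_1U,\partial_2U)=0\qquad\text{a.e.}
\end{equation}
Consequently, with $J=|\partial_1U\wedge\partial_2U|$ and $t=\tau\circ u$,
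\begin{equation}\label{eq:pointwise}
|DU|^2\leq C\,(J+|Dt|^2)\qquad\text{a.e.}
\end{equation}
\end{proposition}

\begin{proof}
We may assume $E>0$. Extend $g$ complex bilinearly and let $H=g(\partial_zu,\partial_zu)$ be the Hopf differential. Equation \eqref{eq:inner} is the Cauchy--Riemann system for $H$. So $H$ is holomorphic, and $|H|\leq C\|H\|_{L^1}\leq CE^2$ on $B_{3/4}$. Let $\Psi$ be a primitive of $H$ and set $v=E\bar z-\Psi/E$, with values in $\C=\R^2$. This function is harmonic and satisfies the gradient bound. Its Hopf differential is $\partial_zv\,\overline{\partial_{\bar z}v}=-H$, which gives \eqref{eq:conf}.

Let $\ell$ be the common value in the first identity of \eqref{eq:conf}. Then $\ell^2$ is the Gram determinant of $\partial_1U,\partial_2U$ for $\hat g$. This determinant is a bounded quadratic form in $\partial_1U\wedge\partial_2U$, so $|\ell|\leq CJ$. By \eqref{eq:time} we have $|DU|^2\leq C(2\ell+|Dt|^2)$, and \eqref{eq:pointwise} follows.
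\end{proof}

\subsection{The hole-filling inequality}
To bound the area we use an elementary potential estimate, a linear relative of the isoperimetric inequality for surfaces with integrable mean curvature.

\begin{lemma}[Area bound]\label{lem:area}
Let $f_1,f_2\in W^{1,2}_{\rm loc}(\R^2)$ be constant outside a disc, with $\Delta f_1,\Delta f_2\in L^1$. Then
\[
\int_{\R^2}|Df_1\wedge Df_2|\leq C\,\|\Delta f_1\|_{L^1}\|\Delta f_2\|_{L^1}\,.
\]
\end{lemma}

\begin{proof}
We have $Df_i=\frac{x}{2\pi|x|^2}*\Delta f_i$. By Tonelli's theorem it is enough to bound
\[
\int_{\R^2}\frac{|(x-y)\wedge(x-z)|}{|x-y|^2\,|x-z|^2}\,dx
\]
uniformly in $y\neq z$. The integral is finite because the numerator is at most $|y-z|\min\{|x-y|,|x-z|\}$. It is invariant under similarities, so it does not depend on $y$ and $z$.
\end{proof}

\begin{proposition}[Hole filling]\label{prop:hole}
Let $U$ be as in Proposition \ref{prop:conf} and set $e(G)=\int_G|DU|^2$. Let $B_{2r}(x)\subset B_{3/4}$ and $0\leq2\rho\leq r$, and write $D=B_{2r}(x)\setminus B_\rho(x)$ and $A_s=B_{2s}(x)\setminus B_s(x)$, with $A_0=\emptyset$. Then, for a constant $C_1\geq1$,
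\begin{equation}\label{eq:hole}
e(D)\leq C_1\Big(e(D)^2+e(A_r)+e(A_\rho)+e(A_\rho)^{\frac12}\Big)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $A=A_r\cup A_\rho$. Choose a cutoff $0\leq\zeta\leq1$, supported in the interior of $D$ and equal to $1$ near $D\setminus A$, with $s|D\zeta|+s^2|D^2\zeta|\leq C$ on $A_s$ for $s\in\{\rho,r\}$.

\emph{Step 1: area.} Let $\bar U_s$ be the average of $U$ on $A_s$. Define $\tilde U=U$ on $D\setminus A$ and $\tilde U=\bar U_s+\zeta(U-\bar U_s)$ on $A_s$, and extend $\tilde U$ by the corresponding constants outside $D$. Since $|\Delta U|\leq C|DU|^2$, the Poincar\'e inequality on $A_s$ gives $\|\Delta\tilde U\|_{L^1}\leq Ce(D)+Ce(A)^{1/2}$. We apply Lemma \ref{lem:area} to each pair of components of $\tilde U$, and use $J\leq|DU|^2$ on $A$, to get
\begin{equation}\label{eq:area}
\int_DJ\leq Ce(D)^2+Ce(A)\,.
\end{equation}

\emph{Step 2: time.} By \eqref{eq:EL} and \eqref{eq:pointwise} there is $\Lambda>0$ such that $|\Delta t|\leq\Lambda(|Dt|^2+J)$. Let $t_0$ be the average of $t$ on $A_r$ and put $b=2\Lambda(t-t_0)$. As in the scalar theory of \cite{LU}, we test with $\zeta^2\sinh b$ and find
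\[
2\Lambda\int\zeta^2\cosh b\,|Dt|^2\leq\Lambda\int\zeta^2\cosh b\,(|Dt|^2+J)+2\int|\sinh b|\,|D\zeta|\,|Dt|\,.
\]
Since $\tau$ is bounded on $K$, we have $1\leq\cosh b\leq C$ and $|\sinh b|\leq C|t-t_0|\leq C$. We use the Poincar\'e inequality on $A_r$ and the bound $\|D\zeta\|_{L^2}\leq C$ on $A_\rho$. This gives
\begin{equation}\label{eq:timeest}
\int\zeta^2|Dt|^2\leq C\int_DJ+Ce(A_r)+Ce(A_\rho)^{\frac12}\,.
\end{equation}
Now \eqref{eq:hole} follows from \eqref{eq:pointwise}, \eqref{eq:area} and \eqref{eq:timeest}.
\end{proof}

\section{Regularity and removable singularities}

\subsection{Regularity: proof of Theorem \ref{thm:reg}}
Assume first that $\Omega=B_1$ and $E^2\leq\eps_0$. By Proposition \ref{prop:conf} we have $e(B_{3/4})\leq CE^2\leq1/(2C_1)$ if $\eps_0$ is small. Then \eqref{eq:hole} with $\rho=0$ gives $e(B_{2r}(x))\leq2C_1e(A_r)$, that is
\[
e(B_r(x))\leq\Big(1-\frac1{2C_1}\Big)\,e(B_{2r}(x))\,,\qquad\forall B_{2r}(x)\subset B_{3/4}\,.
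\]
Iterating, we find $\alpha\in(0,1)$ with $e(B_r(x))\leq Cr^{2\alpha}E^2$ for $x\in B_{5/8}$ and $r\leq\frac18$. Morrey's Dirichlet growth theorem gives \eqref{eq:holder}.

For a general stationary map, every point is the center of a disc on which the energy is at most $\eps_0$. After rescaling we see that the map is continuous, and so it is smooth by (R).\qed

\subsection{Removable singularities: proof of Corollary \ref{cor:rem}}
The map $\tilde u(z)=u(z^2)$ is also harmonic with finite energy on the punctured disc. Points have zero capacity, so $u$ and $\tilde u$ belong to $W^{1,2}(B_1,K)$ and satisfy \eqref{eq:outer} on $B_1$. The Hopf differential $H$ of $u$ is holomorphic and integrable on $B_1\setminus\{0\}$, so it has at most a simple pole. Hence the Hopf differential $4z^2H(z^2)$ of $\tilde u$ is holomorphic on $B_1$, which means that $\tilde u$ is stationary. By Theorem \ref{thm:reg} it is continuous at $0$. The same is then true of $u$, and (R) applies.\qed

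\section{Nowhere continuous solutions}
In the first subsection we construct the target, and in the second the scalar spikes. In the third we send spikes along geodesics to reduce the error in the equations by a fixed factor. The last subsection contains the iteration.

\subsection{The target}
We work on the universal cover $\R^2$ of $N$, in the null coordinates $\xi=\vartheta+t$, $\eta=\vartheta-t$. Thus $N=\R^2/\Z(1,1)$ and $g(v,v)=a\,v^1v^2$. For any $a>0$ this metric is conformal to the flat cylinder, hence globally hyperbolic. In this section lengths in the target are Euclidean in $(\xi,\eta)$. Geodesics are affinely parametrized on $[0,1]$, and $\kappa(\gamma)$ denotes the constant $g(\gamma',\gamma')$.

Let $\lambda=100$. Choose increasing diffeomorphisms $f_1,f_2$ of $\R$ which fix $0$ and $1$, are affine near these two points, and satisfy
\[
f_1>f_2>\mathrm{id}\ \text{ on }(0,1)\,,\qquad f_1'(0)=\lambda^4\,,\quad f_1'(1)=\lambda^{-3}\,,\quad f_2'(0)=\lambda\,,\quad f_2'(1)=\lambda^{-2}\,.
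\]
The \emph{vertices} are the points $(k,k)$ and $(k+1,k-1)$, $k\in\Z$. The \emph{charts} are the following diffeomorphisms of $\R^2$:
\begin{align*}
\Phi(s_1,s_2)&=q+\big(f(s_1),f^{-1}(s_2)\big)\,,&&q\text{ a vertex},\quad f\in\{\mathrm{id},f_1,f_1^{-1},f_2,f_2^{-1}\}\,,\\
\Phi(s_1,s_2)&=(k+s_1,k-s_2)\,,&&k\in\Z\,.
\end{align*}
The \emph{edge} of a chart is the curve $[0,1]\ni s\mapsto\Phi(s,s)$, which joins two vertices. Distinct edges meet only at vertices. Indeed the interior of each edge lies in an open square of the integer grid, and the five edges which share a square are translates of the strictly ordered graphs $\xi=f(f(\eta))$.

For each chart, the function $a_\Phi=|\det D\Phi|^{-1}\circ\Phi^{-1}$ equals $1$ near both ends of the edge. We can therefore choose a smooth $\Z(1,1)$-periodic function $a>0$ which equals $a_\Phi$ near the edge of each chart $\Phi$, and equals $1$ when $|\xi-\eta|$ is large. With this choice $\Phi^*g=\pm ds_1ds_2$ near the segment from $(0,0)$ to $(1,1)$. The sign is $+$ for the first family of charts and $-$ for the second.

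Let $V$ be the union of the open discs of a small radius $\varrho$ around the vertices. Let $V_\Phi$ be the preimage under $\Phi$ of the two discs around the ends of its edge, and let $Q_\Phi$ be the convex hull of $V_\Phi$. Set
\[
O:=\bigcup_\Phi\Phi(Q_\Phi)\supset V\,.
\]
If $\varrho$ is small, $\Phi$ maps every segment in $Q_\Phi$ to a geodesic in $O$. The set $O$ is open, connected and periodic, and $\xi-\eta$ is bounded on it. Its projection to $N$ is the set in Theorem \ref{thm:wild}.

We consider pairs $X=(v,R)$, with $v\in\R^2$ and $R$ a symmetric $3\times3$ matrix. We set $\|X\|=|v|+10|R|$, where $|R|$ is the sum of the absolute values of the eigenvalues.

\begin{definition}
A \emph{move at $y\in O$} is a quadruple $(\gamma,\mu,n,r)$, where $\gamma\colon[0,1]\to O$ is a geodesic from $y$ to a point of $V$, $\mu>0$, $n\in\mathbb S^2$ and $r\in\R$. Its \emph{input} and \emph{output} are
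\[
\In=\big(\mu\gamma'(0),\ r\,n\otimes n\big)\,,\qquad\Out=\big(\mu\gamma'(1),\ (r-\mu\kappa(\gamma))\,n\otimes n\big)\,.
\]
\end{definition}

\begin{lemma}[Key geometric lemma]\label{lem:key}
If $\varrho$ is small, there are $C_0\geq1$ and an upper semicontinuous function $\omega\colon O\to[1,\infty)$, equal to $1$ on $V$, with the following property. For every $y\in O$ and every $X$ there are moves $(\gamma_j,\mu_j,n_j,r_j)$ at $y$, $j=1,\dots,l$, such that
\begin{equation}\label{eq:key}
X=\sum_j\In_j\,,\qquad\sum_j\|\Out_j\|\leq\frac14\,\omega(y)\|X\|\,,\qquad l\sum_j\mu_j\sup|\gamma_j'|^2\leq C_0\,\omega(y)\|X\|\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $X=(v,R)$ and diagonalize $R=\sum_{i=1}^3r_i\,n_i\otimes n_i$. Below, terms with a zero coefficient are omitted.

\emph{Step 1: $y\in V$.} From a vertex, follow the edges of $f_1^{\pm1}$ forwards and those of $f_2^{\pm1}$ backwards. This gives four geodesics $\sigma_1,\dots,\sigma_4$ with $\kappa=1$, whose initial and final velocities are
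\begin{align*}
(\lambda^4,\lambda^{-4})&\to(\lambda^{-3},\lambda^3)\,,&(\lambda^{-4},\lambda^4)&\to(\lambda^3,\lambda^{-3})\,,\\
-(\lambda^{-2},\lambda^2)&\to-(\lambda,\lambda^{-1})\,,&-(\lambda^2,\lambda^{-2})&\to-(\lambda^{-1},\lambda)\,.
\end{align*}
The initial velocities make angles smaller than $\frac1{100}$ with the four coordinate half-axes, and
\begin{equation}\label{eq:redshift}
|\sigma_j'(1)|+10|\kappa(\sigma_j)|<\tfrac1{16}|\sigma_j'(0)|\,.
\end{equation}
There are also two straight edges $\sigma_\pm$ leaving the vertex, with $\kappa=\pm1$ and speed $\sqrt2$, so that
\begin{equation}\label{eq:straight}
\sup|\sigma_\pm'|<\pm\tfrac32\,\kappa(\sigma_\pm)\,.
\end{equation}
If $y$ is within $\varrho$ of the vertex, replace each of these six curves with the geodesic from $y$ to the same endpoint which is a segment in the same chart. For small $\varrho$ all the strict inequalities persist.

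For $i=1,2,3$ use the move $(\sigma_\pm,\ r_i/\kappa(\sigma_\pm),\ n_i,\ r_i)$, with the sign of $r_i$. The inputs of these moves add up to $(v',R)$. By \eqref{eq:straight}, $|v'|\leq\frac32|R|$ and the outputs have total norm at most $\frac32|R|$. By the condition on the angles we can write $v-v'=\sum_{j=1}^4\mu_j\sigma_j'(0)$, with $\mu_j\geq0$ and $\sum_j\mu_j|\sigma_j'(0)|\leq2|v-v'|$. Add the moves $(\sigma_j,\mu_j,e_3,0)$. The inputs now add up to $X$, and by \eqref{eq:redshift} the outputs have total norm at most
\[
\tfrac32|R|+\tfrac18\big(|v|+\tfrac32|R|\big)\leq\tfrac14\|X\|\,.
\]
The last bound in \eqref{eq:key} holds with a uniform $C_0$, by periodicity.

\emph{Step 2: general $y$.} Let $y_0=\Phi(z_0)$ with $z_0\in Q_\Phi$. Since $V_\Phi$ is open, $z_0$ is interior to the convex hull of finitely many points $z_j\in V_\Phi$. For $y=\Phi(z)$ near $y_0$, let $\gamma_j$ be the image of the segment from $z$ to $z_j$. Every vector $w$ is then a nonnegative combination of the $\gamma_j'(0)$ with coefficients at most $C|w|$, where $C$ is uniform near $y_0$. Use the moves $(\gamma_1,|r_i|,n_i,r_i)$ to produce $R$, and correct the first component by moves with $r=0$, as in Step 1. This gives \eqref{eq:key} near $y_0$ with some constant in place of $\omega(y)$.

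By a partition of unity, \eqref{eq:key} holds on $O$ with a continuous function $\omega_0\geq1$. Set $\omega=1$ on $V$ and $\omega=\omega_0$ on $O\setminus V$. This function is upper semicontinuous because $V$ is open.
\end{proof}

\subsection{Logarithmic spikes}
For a scalar function set $\Sigma(\psi)=2D\psi\otimes D\psi-|D\psi|^2\Id$. For a field $M\in L^1(B)$ of symmetric matrices define the seminorm
\[
[M]:=\inf\big\{\|M'\|_{L^1(B)}\,:\,M'\text{ symmetric},\ \Div M'=\Div M\text{ in }B\big\}\,.
\]
We will use the following observation.
\begin{itemize}
\item[($*$)] If the fields $M_k$ are supported in $\overline B$, and $\Div M_k$ is bounded in $L^1(\R^m)$ and tends to $0$ in distributions, then $[M_k]\to0$.
\end{itemize}
Indeed, let $w_k$ be the Newtonian potential with $\Delta w_k=\Div M_k$. The gradient of the fundamental solution is a limit in $L^1_{\rm loc}$ of smooth kernels, so $Dw_k\to0$ in $L^1(B)$. The symmetric field $Dw_k+Dw_k^T-(\Div w_k)\Id$ has divergence $\Delta w_k$, which proves ($*$).

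\begin{lemma}[Spikes]\label{lem:spikes}
Let $G\subset B$ be open, $\mu>0$ and $n\in\mathbb S^2$. There are $\psi_k\in C^{1,1}_c(G,[0,1])$ and integrable $\nu_k\geq0$, vanishing outside $\{\psi_k\geq1-\frac1k\}$, such that
\begin{enumerate}
\item[(a)] $\psi_k\to0$ in $W^{1,1}$ and $\Delta\psi_k-\mu\one_G+\nu_k\to0$ in $L^1$;
\item[(b)] $\nu_k$ and $|D\psi_k|^2$ tend to $\mu\one_G$ in $\mathcal D'(\R^m)$, and so their integrals tend to $\mu|G|$;
\item[(c)] if $m=3$, then $[\Sigma(\psi_k)+\mu\one_G\,n\otimes n]\to0$ and $[(\nu_k-\mu\one_G)\,n\otimes n]\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
First note that (a) implies (b). Indeed $\Delta\psi_k$ and $\Delta(\psi_k^2)$ tend to $0$ in distributions. The first fact gives the claim for $\nu_k$. The second gives it for $|D\psi_k|^2=\frac12\Delta(\psi_k^2)-\psi_k\Delta\psi_k$, because $\psi_k\Delta\psi_k+\nu_k\to0$ in $L^1$.

\emph{Step 1: $m=2$.} Let $P(x)=\frac14(|x|^2-1)-\frac12\log|x|$ for $|x|<1$, and $P=0$ elsewhere. Then $P\geq0$ is of class $C^{1,1}$ away from the origin, $\Delta P=\one_{B_1}$ there, and $|x||DP|\leq\frac12$. Let $\chi_k$ be smooth, concave and nondecreasing, with $\chi_k(s)=s$ for $s\leq1-\frac1k$ and $\chi_k$ constant on $[1,\infty)$. Cover $G$, up to a set of measure $\frac1k$, by finitely many disjoint closed discs in $G$ of radius at most $\frac1k$. On such a disc $B_s(x_0)$ set
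\[
w(x)=\mu s^2P\Big(\frac{x-x_0}s\Big)\,,\qquad\psi_k=\chi_k(w)\,,\qquad\nu_k=-\chi_k''(w)|Dw|^2\,,
\]
and set $\psi_k=\nu_k=0$ outside the discs. The function $\psi_k$ is constant near $x_0$, and $\Delta\psi_k=\mu\chi_k'(w)-\nu_k$ on the disc. For $k\geq2$ we have $\chi_k'(w)=1$ outside $\{w>\frac12\}$, a set whose relative measure in the disc tends to $0$ with $s$. Moreover $\|\psi_k\|_{W^{1,1}(B_s(x_0))}\leq C\mu s^3$. This proves (a).

For the next step we also need functions $p_k\to0$ in $L^1(\R^2)$ with
\begin{equation}\label{eq:pressure}
\Div\Sigma(\psi_k)=Dp_k\,.
\end{equation}
On each disc $\psi_k$ is a function of $\rho=|x-x_0|$. So $\Div\Sigma(\psi_k)=2\Delta\psi_k\,D\psi_k$ is the gradient of $p_k(\rho)=-2\int_\rho^s\Delta\psi_k\,\psi_k'$, which we extend by $0$. By Fubini's theorem, on each disc
\[
\|p_k\|_{L^1}\leq\sup|\rho\,\psi_k'|\,\|\Delta\psi_k\|_{L^1}\leq\mu k^{-2}\|\Delta\psi_k\|_{L^1}\,.
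\]
Since $\Delta\psi_k$ is bounded in $L^1(G)$ by (a) and (b), we get $p_k\to0$.

\emph{Step 2: $m=3$.} We may assume $n=e_3$. By exhausting $G$ with finite unions of disjoint cubes and a diagonal argument, we may also assume that $G=Q\times I$ is a cube. Let $\psi_k^0,\nu_k^0,p_k$ be given by Step 1 on the square $Q$. Given $\delta>0$, take $\zeta\in C_c^\infty(I,[0,1])$ equal to $1$ on an interval $I'$ with $|I\setminus I'|<\delta$. Set
\[
\psi_k=\zeta(x_3)\,\psi_k^0\,,\qquad\nu_k=\one_{I'}(x_3)\,\nu_k^0\,.
\]
Clearly $\psi_k\to0$ in $W^{1,1}$. Write $\approx$ for equality up to terms whose $L^1$ norm has upper limit at most $C\mu\delta$ as $k\to\infty$. Then $\Delta\psi_k\approx\mu\one_G-\nu_k$ and
\begin{align*}
\Sigma(\psi_k)+\mu\one_G\,n\otimes n&\approx\zeta^2\,\Sigma(\psi_k^0)+\zeta^2\big(\mu\one_Q-|D\psi_k^0|^2\big)\,n\otimes n\,,\\
(\nu_k-\mu\one_G)\,n\otimes n&\approx\zeta\,(\nu_k^0-\mu\one_Q)\,n\otimes n\,,
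\end{align*}
where the planar tensor $\Sigma(\psi_k^0)$ occupies the upper left $2\times2$ block. By \eqref{eq:pressure}, the field $\zeta^2\Sigma(\psi_k^0)$ has the same divergence as $\zeta^2p_k(\Id-n\otimes n)$, so its seminorm tends to $0$. In the other two fields on the right the divergence falls on $\zeta$ only, so ($*$) applies to them by (b). Letting $\delta\to0$ along a diagonal sequence, we obtain (a) and (c).
\end{proof}

\subsection{Reduction of the defect}
Let $\Gamma$ denote the Christoffel symbols of $g$ on $\R^2$. Both $g$ and $\Gamma$ are bounded and Lipschitz. Set $F(u)=-\Delta u-\sum_i\Gamma(u)(\partial_iu,\partial_iu)$.

\begin{definition}
Let $m=3$. A \emph{subsolution} is a pair $(u,R)$, where $u\in C^{1,1}(\overline B,O)$ and $R\in L^1(B)$ is a field of symmetric matrices with $\Div R=\Div S(u)$. Its \emph{defect} is $X=(F(u),R)$, and we set $\cD=\int_B\omega(u)\|X\|$.
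\end{definition}

We write the rest of the argument for $m=3$. For $m=2$ one deletes $R$ and the second component of every defect, input and output, and applies Lemma \ref{lem:key} to pairs $(v,0)$. Nothing else changes.

\begin{lemma}[Performing one move]\label{lem:move}
For every move $(\gamma,\mu,n,r)$ at $y$ there are $\rho_0,C>0$ and a compact set $K'\subset O$ with the following property. Let $(u,R)$ be a subsolution with defect $X$, and assume $|u-y|<\rho\leq\rho_0$ on an open set $G\subset B$. Then there are subsolutions $(u_k,R_k)$, with defects $X-\one_G\In+Y_k$, such that $u_k-u$ has compact support in $G$, $u_k(G)\subset K'$, $u_k\to u$ in $L^1$, and
\[
\limsup_k\int_B\omega(u_k)\|Y_k\|\leq\big(\|\Out\|+C\rho\big)|G|\,,\qquad\limsup_k\int_B|Du_k-Du|^2\leq\mu\sup|\gamma'|^2\,|G|\,.
\]
\end{lemma}

\begin{proof}
Choose $\rho_0$ so that the closed $\rho_0$-neighborhood $K'$ of $\gamma$ lies in $O$ and $B_{2\rho_0}(\gamma(1))\subset V$. With $\psi_k,\nu_k$ as in Lemma \ref{lem:spikes}, set
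\[
u_k=u+\gamma(\psi_k)-y\,.
\]
On $G$ we have $|u_k-\gamma(\psi_k)|<\rho$, so $u_k(G)\subset K'$. The convergence in $L^1$ and the energy bound follow from (a) and (b). Using $\gamma''=-\Gamma(\gamma)(\gamma',\gamma')$ and writing $\kappa=\kappa(\gamma)$, we compute
\begin{align*}
F(u_k)&=F(u)-\gamma'(\psi_k)\Delta\psi_k+E_k\,,\\
S(u_k)&=S(u)+\kappa\,\Sigma(\psi_k)+E_k'\,,
\end{align*}
where
\begin{equation}\label{eq:errors}
|E_k|+|E_k'|\leq C\rho\,|D\psi_k|^2+C_u\,(\psi_k+|D\psi_k|)\,.
\end{equation}
The first term comes from evaluating $\Gamma$ and $g$ at $u_k$ instead of $\gamma(\psi_k)$. The second comes from the mixed terms and from evaluating them at $u_k$ instead of $u$. Only $C_u$ depends on $u$.

By (a) and the condition on the support of $\nu_k$,
\[
-\gamma'(\psi_k)\Delta\psi_k=-\mu\one_G\gamma'(0)+\nu_k\gamma'(1)+o(1)\qquad\text{in }L^1\,.
\]
By (c) there are symmetric fields $M_k\to0$ in $L^1(B)$ such that $\kappa\Sigma(\psi_k)$ has the same divergence as
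\[
Z_k:=\Big(-r\one_G+(r-\mu\kappa)\frac{\nu_k}\mu\Big)n\otimes n+M_k\,.
\]
Set $R_k=R+Z_k+E_k'$. Then $(u_k,R_k)$ is a subsolution, and
\[
Y_k=\frac{\nu_k}\mu\,\Out+(E_k,E_k')+o(1)\qquad\text{in }L^1(B)\,.
\]
The weights $\omega(u_k)$ are bounded uniformly in $k$, and on $G$ they are at most $\max_{K'}\omega$. For large $k$ we have $u_k\in V$, hence $\omega(u_k)=1$, wherever $\nu_k\neq0$. The estimate for $Y_k$ now follows from \eqref{eq:errors}, (a) and (b).
\end{proof}

\begin{proposition}[Reduction of the defect]\label{prop:step}
Let $(u,R)$ be a subsolution, $\eps>0$, $B'\subset B$ a ball and $W\subset O$ a nonempty open set. There is a subsolution $(\tilde u,\tilde R)$ such that $\tilde u-u$ has compact support in $B$, $\tilde u(B')\cap W\neq\emptyset$, and
\[
\|\tilde u-u\|_{L^1}\leq\eps\,,\qquad\tilde\cD\leq\tfrac14\cD+\eps\,,\qquad\int_B|D\tilde u-Du|^2\leq C_0\cD+\eps\,.
\]
\end{proposition}

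\begin{proof}
\emph{Step 1: covering.} Fix $\delta>0$ and let $x$ be a Lebesgue point of $X$ and of $\omega(u)\|X\|$. Apply Lemma \ref{lem:key} to $y=u(x)$ and $X(x)$. Choose $\rho=\rho(x)$ admissible in Lemma \ref{lem:move} for all the resulting moves, and so small that the corresponding terms $C\rho$ add up to at most $\delta$. All small balls $G$ centered at $x$ satisfy $|u-y|<\rho$ on $G$ and
\[
\int_G\omega(u)\|X-X(x)\|\leq\delta|G|\,,\qquad\omega(y)\|X(x)\|\,|G|\leq\int_G\omega(u)\|X\|+\delta|G|\,.
\]
By Vitali's theorem there are finitely many disjoint such balls $G$, with centers $x_G$, for which $Y^0:=X-\sum_G\one_GX(x_G)$ satisfies $\int_B\omega(u)\|Y^0\|\leq2\delta|B|$.

\emph{Step 2: the moves.} We perform the moves of all these balls one after the other. For the $j$-th move of $G$, we apply Lemma \ref{lem:move} to the current subsolution on the open set $G_j\subset G$ where the current map is within $\rho(x_G)$ of $u(x_G)$, and we choose a large index $k$. Call the resulting error $Y^{G,j}$. The final defect is
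\[
\tilde X=Y^0+\sum_{G,j}\one_{G\setminus G_j}\In_j+\sum_{G,j}Y^{G,j}\,.
\]
All the maps involved take values in one compact subset of $O$, independent of the indices, on which $\omega$ is bounded. In each application the new map converges in measure to the previous one as $k\to\infty$. So, by choosing the indices successively large, we can make the measures $|G\setminus G_j|$ as small as we wish. By upper semicontinuity of $\omega$ and Fatou's lemma, we can also ensure that each application increases the weighted integrals of $Y^0$ and of the earlier errors by as little as we wish. Together with \eqref{eq:key} and Step 1, this gives
\[
\tilde\cD\leq\sum_G\tfrac14\,\omega(u(x_G))\|X(x_G)\|\,|G|+4\delta|B|\leq\tfrac14\cD+5\delta|B|\,.
\]
On each $G$ the difference $\tilde u-u$ is a sum of $l$ increments. By the Cauchy--Schwarz inequality, the energy bound in Lemma \ref{lem:move} and \eqref{eq:key}, we obtain $\int|D\tilde u-Du|^2\leq C_0(\cD+2\delta|B|)$. For small $\delta$ and large indices, the three estimates hold with $\eps/2$ in place of $\eps$.

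\emph{Step 3: reaching $W$.} Take $x_0\in B'$ and a smooth path $\sigma\colon[0,1]\to O$ from $\tilde u(x_0)$ to a point of $W$. Let $G\subset B'$ be a small ball around $x_0$, and let $\psi_k$ be as in Lemma \ref{lem:spikes} with $\mu=1$. Replace $\tilde u$ by $\tilde u+\sigma(\psi_k)-\sigma(0)$, and add the resulting change of $S$ to $\tilde R$. On $G$ the new map stays in a fixed compact neighborhood of $\sigma$ in $O$. For large $k$ it takes a value in $W$, since $\max\psi_k\to1$. By (a) and (b), for large $k$ the changes of $F$ and $S$ have $L^1$ norm at most $C|G|$, and the change of the map has squared $W^{1,2}$ norm at most $C|G|$, with $C$ independent of $G$. It remains to take $G$ small enough.
\end{proof}

\subsection{The iteration: proof of Theorem \ref{thm:wild}}
Lift $u_0$ to $\R^2$. Set $R_0=0$ if $u_0$ is harmonic, so that $\cD_0=0$, and $R_0=S(u_0)$ otherwise. Enumerate as $(B^i,W^i)_{i\geq0}$ all pairs formed by a ball from a countable base of $B$ and a disc from a countable base of $O$. Given $\eps>0$, define $(u_{i+1},R_{i+1})$ by applying Proposition \ref{prop:step} to $(u_i,R_i)$, $B^i$, $W^i$ and a number $\eps_i\leq2^{-i-2}\eps$.

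By induction $\cD_i\leq2^{-i}(\cD_0+\eps)$. Hence $u_i$ converges strongly in $W^{1,2}$ to a map $u$ with values in $\overline O$, with the trace of $u_0$, and with
\begin{equation}\label{eq:close}
\|u-u_0\|_{L^1}\leq\eps\,,\qquad\|Du-Du_0\|_{L^2}\leq C(\cD_0+\eps)^{\frac12}\,.
\end{equation}
Since $\omega\geq1$, both $F(u_i)$ and $R_i$ tend to $0$ in $L^1$. By strong convergence, $F(u)=0$ and, if $m=3$, $\Div S(u)=0$ in distributions. The projection of $u$ to $N$ has values in a compact set. Testing $F(u)=0$ with the bounded $W^{1,2}$ covector $g(u)(\psi(x,u),\cdot)$ gives \eqref{eq:outer}. This proves (1) and (2).

The set of maps $w$ with $|B^i\cap w^{-1}(W^i)|>0$ is open in $L^1$ and contains $u_{i+1}$. So we can choose the numbers $\eps_j$, $j>i$, small enough that it contains $u$ as well. Doing this for every $i$ gives (3). The convergence statements follow from \eqref{eq:close} as $\eps\to0$.\qed

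\section{Concentration compactness: proof of Theorem \ref{thm:comp}}
The selection of the bubbles follows the usual scheme (see \cite{Pa}), and the neck estimate is \eqref{eq:hole}.

Pass to a subsequence along which $|Du_k|^2dx$ converges as measures. The limit has finitely many atoms of mass at least $\eps_0$. By \eqref{eq:holder} and (R), a further subsequence converges locally smoothly away from them. The limit map extends smoothly across them by Corollary \ref{cor:rem}. After localizing and rescaling, we are left with the following statement.

\medskip
\noindent\emph{Claim.} Let $u_k\colon B_1\to K$ be smooth harmonic maps with energy at most $M$. Assume that $u_k\to u$ locally smoothly in $B_1\setminus\{0\}$ and that $|Du_k|^2dx\overset{*}{\rightharpoonup}|Du|^2dx+\beta\delta_0$. Then $\beta$ is a finite sum of energies of nonconstant harmonic spheres, which are blow-ups of a subsequence.

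\medskip
Let $\sigma=\min\{\eps_0/2,1/(4C_1)\}$. We argue by induction on the integer part of $\beta/\sigma$.

\medskip
\noindent\emph{Base step:} If $\beta<\eps_0$, the convergence is smooth near $0$ by Theorem \ref{thm:reg} and (R). So $\beta=0$.

\medskip
\noindent\emph{Inductive step:} Let $\beta\geq\eps_0$. Let $B_{r_k}(x_k)\subset B_{1/2}$ be a disc of least radius on which $u_k$ has energy at least $\beta-\sigma$. Then $r_k\to0$ and $x_k\to0$. As above, a subsequence of $w_k=u_k(x_k+r_k\,\cdot)$ converges to a harmonic map $w\colon\R^2\to K$ of finite energy, locally smoothly away from finitely many points, where it leaves atoms $\beta_1,\dots,\beta_p$. By Corollary \ref{cor:rem}, $w$ extends to $\mathbb S^2$. By the minimality of $r_k$ we have $\beta_i\leq\beta-\sigma$, so the inductive hypothesis applies to each $\beta_i$. It is therefore enough to show that
\[
\beta':=\beta-\int_{\R^2}|Dw|^2-\sum_i\beta_i
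\]
vanishes.

Let $\delta$ be small, let $L\geq1$ be so large that $B_L$ contains the atoms, and set $D_k=B_{2\delta}(x_k)\setminus B_{Lr_k}(x_k)$. Then
\begin{equation}\label{eq:neck}
\lim_k\int_{D_k}|Du_k|^2=\beta'+\int_{B_{2\delta}}|Du|^2+\int_{\R^2\setminus B_L}|Dw|^2\,,
\end{equation}
and by the choice of $r_k$ this limit is at most $\sigma+\int_{B_{2\delta}}|Du|^2$. Let $e_k$ be the energy of the conformal extension of $u_k$ from Proposition \ref{prop:conf}. The two added components contribute at most $CM\delta^2$ on $D_k$. So $e_k(D_k)\leq2\sigma\leq1/(2C_1)$ for small $\delta$ and large $k$, and the quadratic term in \eqref{eq:hole} can be absorbed. The energy of the two end annuli of $D_k$ has upper limit at most
\[
b:=\int_{B_{2\delta}}|Du|^2+\int_{\R^2\setminus B_L}|Dw|^2+CM\delta^2\,.
\]
Hence the limit in \eqref{eq:neck} lies between $0$ and $2C_1(b+b^{1/2})$. Letting $\delta\to0$ and $L\to\infty$ gives $\beta'=0$.\qed

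\end{document}
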